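# Many-Body Zak Phase of Solitons: The Bloch Bands Behind the Center-of-Mass Correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The position of a lattice soliton was recently written as an "intrinsic Zak phase," built from an unnormalized function of the mean-field wave function. Here we prove that, for energetically stable bright solitons, this quantity is the classical limit of the ordinary Zak phase of a band of $N$ attractive bosons, and we obtain its first quantum correction. If the soliton is the unique mean-field ground state, the band is the lowest one and has a gap that stays open as $N\to\infty$. If the soliton is metastable, the band is invariant up to errors exponentially small in $N$. A soliton that advances by $C$ cells in $m$ driving cycles generates $m$ bands with total Chern number exactly $C$. The full many-body dynamics realizes this integer or fractional transport at all speeds $e^{-cN}\ll v\ll1$. The results require neither weak coupling nor a single-band approximation.

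---

*Introduction.*—The Zak phase of an isolated Bloch band locates its Wannier center [1,2]. Its winding over an adiabatic cycle is the Chern number that quantizes Thouless pumping [3]. Two ingredients make this description robust: normalized Bloch states, whose Berry phase is gauge invariant, and a spectral gap.

Solitons are also pumped by integer or fractional numbers of cells [4–6], although they fill no band. At low power their motion has been related to single-particle Wannier functions [7,8]. Displacements that differ from the single-particle Chern number also occur, and have been matched numerically to Chern numbers of supercell Hamiltonians [9]. Hu, Cheng, and Luo [10] recently gave an exact formula, $x_c=L\Gamma_{\rm Zak}/2\pi$, for the soliton center. Their connection is weighted by the momentum distribution of the soliton, so $\Gamma_{\rm Zak}$ is not invariant under a general momentum-dependent change of phase. The formula holds for any localized wave function and involves no gap. It therefore leaves open whether $\Gamma_{\rm Zak}$ belongs to an actual band, and whether it survives quantum fluctuations.

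Natural candidates are the center-of-mass bands of bound bosons [11]. Bohm *et al.* [12] expressed integer and fractional soliton transport through the Chern numbers and Wilson loops of such bands. Their general argument assumes a gap, and they evaluate the bands of a tight-binding model numerically and in a strong-coupling expansion. Bogoliubov theory has been justified rigorously for mean-field bosons [13,14], but those works do not treat band geometry or pumping.

In this Letter, we prove that the two descriptions agree. We construct the many-body band of an arbitrary stable bright soliton and show that its Zak phase is $\Gamma_{\rm Zak}$ plus an explicit $1/N$ term. The winding number of Ref. [10] then becomes a Chern number, with no quantum correction. Finally, we prove the adiabatic following that is assumed in Ref. [10], for the $N$-body Schrödinger equation and uniformly in $N$.

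*Model.*—Consider $N$ bosons on the line,
$$H_N(\phi)=\sum_{i=1}^N h_i+\frac{g}{N-1}\sum_{i<j}\delta(x_i-x_j),\qquad h=-\tfrac12\partial_x^2+V(x,\phi).\tag{1}$$
Here $g<0$ is arbitrary, and $V$ is real, smooth, $L$-periodic in $x$ and $2\pi$-periodic in $\phi$. A product state $u^{\otimes N}$ has energy $N\mathcal E(u)$, with $\mathcal E(u)=\langle u,hu\rangle+\frac g2\int|u|^4$.

A soliton is a real normalized solution of $h\psi+g\psi^3=\mu\psi$. We write
$$e=\mathcal E(\psi),\qquad q=1-|\psi\rangle\langle\psi|,\qquad L_-=h-\mu+g\psi^2,\qquad L_+=h-\mu+3g\psi^2 .$$
We call $\psi$ *stable* if it is a nondegenerate local minimum of $\mathcal E$ at fixed norm:
$$qL_+q\ge cq\quad\text{for some }c>0.\tag{2}$$
Since $L_-\ge L_+$, $\psi$ is then the isolated ground state of $L_-$. It decays exponentially and can be taken positive.

Let $X=N^{-1}\sum_i x_i$, and let $\mathsf T$ translate all particles by $L$. For a localized state $\Phi$, define
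$$\mathcal U_K=e^{-iKX}\sum_{j\in\mathbb Z}e^{iKjL}\,\mathsf T^j\Phi ,\qquad H_N(K)=e^{-iKX}H_Ne^{iKX}.\tag{3}$$
The Bloch Hamiltonian $H_N(K)$ acts on $\mathsf T$-invariant functions, with the inner product taken over $0\le X<L$. Since $i\partial_K\mathcal U_K$ is the transform of $X\Phi$, Parseval's identity gives
$$i\int_{\rm BZ}\langle\mathcal U_K|\partial_K\mathcal U_K\rangle\,dK=\frac{2\pi}{L}\langle\Phi,X\Phi\rangle.\tag{4}$$
For $N=1$ and $\Phi=\psi$, this is the relation $\Gamma_{\rm Zak}=2\pi x_c/L$ of Ref. [10], where $x_c=\int x\psi^2$. Our task is to find $\Phi$ for which $\mathcal U_K$ is also normalized and describes a band of $H_N$.

*Many-body Zak phase.*—Let $b_x$ be the part of the boson field orthogonal to $\psi$. Fluctuations around the soliton are described by the Bogoliubov Hamiltonian
$$\mathbb H=\int\Big[b_x^*(h-\mu+2g\psi^2)b_x+\tfrac g2\psi^2(b_x^*b_x^*+b_xb_x)\Big]dx .\tag{5}$$
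It has a unique ground state $\Omega$, with energy $E_B$ and gap $\omega>0$ (Sec. S-1). Define the kernels $n(x,y)=\langle b_x^*b_y\rangle_\Omega$ and $\alpha(x,y)=\langle b_xb_y\rangle_\Omega$. Let $\eta\perp\psi$ solve $qL_+\eta=(x-x_c)\psi$, and set
$$x_1=\int(x-x_c)\,n(x,x)\,dx-2g\Big\{\int\psi\eta\,(2n+\alpha)(x,x)\,dx-\langle\eta,\psi^3\rangle\operatorname{Tr}n-\langle\eta,(n+\alpha)\psi^3\rangle\Big\}.\tag{6}$$

**Theorem 1.** *Let $\psi$ be a stable soliton. There is $c>0$ such that the following hold for all sufficiently large $N$.*

*(a) There are an energy $E_N=Ne+E_B+o(1)$ and a normalized state $\Phi$, whose lattice translates have disjoint supports, such that for every $K$*
$$\|\mathcal U_K\|=1,\qquad \|(H_N(K)-E_N)\,\mathcal U_K\|\le e^{-cN}.\tag{7}$$
*The Zak phase of this band is*
$$\Gamma_N=\frac{2\pi}{L}\langle\Phi,X\Phi\rangle=\Gamma_{\rm Zak}+\frac{2\pi}{L}\,\frac{x_1}{N}+o(N^{-1}).\tag{8}$$

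*(b) Suppose also that $\psi$ is the only global minimizer of $\mathcal E$, up to lattice translations and a phase. Then the bottom of the spectrum of each $H_N(K)$ is a simple eigenvalue within $e^{-cN}$ of $E_N$, and the gap above it is at least $\omega-o(1)$. The Zak phase of this exact band equals $\Gamma_N+O(e^{-cN})$ modulo $2\pi$.*

The connection in Eq. (8) is normalized, so $\Gamma_N$ is gauge invariant modulo $2\pi$. No nonvanishing assumption on the one-body momentum distribution is needed.

The first term of Eq. (6) is the dipole moment of the quantum depletion. The second is the shift of the condensate caused by the fluctuations, of the kind found in number-conserving Bogoliubov theory [15] and in rigorous $1/N$ expansions for trapped gases [16]. If both the lattice and the soliton are symmetric about $x_c$, then so is $|\Phi|^2$, and $\Gamma_N=\Gamma_{\rm Zak}\in\pi\mathbb Z$ exactly.

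*Thouless pumping of quantum solitons.*—A *stable cycle* is a smooth family of stable solitons satisfying
$$\psi_{\phi+2\pi m}(x)=\psi_\phi(x-CL),\tag{9}$$
with $C\in\mathbb Z$ and $m\ge1$ minimal. Thus $C$ is the winding number of $\Gamma_{\rm Zak}$. All estimates in Theorem 1 are uniform along such a cycle.

Stable cycles exist for every coprime pair $(C,m)$. For example, take
$$V=-\varepsilon\,[\cos(2\pi mx/L-C\phi)+\beta\cos(2\pi x/L)],$$
with $\beta$ small and then $\varepsilon>0$ small. By the standard perturbative reduction [17], stable solitons sit at the nondegenerate minima of $V$ averaged over the free soliton density, and these minima move as in Eq. (9). For $m=1$ the soliton is the unique ground state.

**Theorem 2.** *For a stable cycle and all sufficiently large $N$, the Bloch functions of the states $\Phi_\phi,\Phi_{\phi+2\pi},\dots,\Phi_{\phi+2\pi(m-1)}$ span a rank-$m$ bundle over the $(K,\phi)$ torus. This bundle is invariant under $H_N(K)$ up to $O(e^{-cN})$, and its Chern number is exactly $C$. If the hypothesis of Theorem 1(b) holds for all $\phi$, then $m=1$ and $C$ is the Chern number of the exact lowest band of $H_N$.*

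*Proof.* By Eq. (2) and the implicit function theorem, two stable branches that meet once coincide. Since $m$ is minimal, the solitons $\psi_{\phi+2\pi a}(x-jL)$, with $0\le a<m$ and $j\in\mathbb Z$, are therefore distinct.

The construction in Sec. S-4 assigns them states with disjoint supports. It is continuous in $\phi$ and gives $\Phi_{\phi+2\pi m}=\mathsf T^C\Phi_\phi$. Hence the $m$ Bloch functions are orthonormal, their span is $2\pi$-periodic in $\phi$, and Eq. (7) gives the invariance.

The Chern number is the winding of the total Zak phase $\sum_{a=0}^{m-1}\Gamma_N(\phi+2\pi a)$. Over one driving period this sum changes by $\Gamma_N(\phi+2\pi m)-\Gamma_N(\phi)$, which is $2\pi C$ by Eq. (4). In case (b), the Zak phase of the exact band is uniformly close to $\Gamma_N$ and so has the same winding. ∎

The pumping rate $C/m$ is thus a Chern number divided by a rank, as proposed in Refs. [5,12]. Metastable bands may be embedded in other many-body states, however, so the usual adiabatic theorem does not apply to them. Transport requires a separate result.

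**Theorem 3.** *For a stable cycle there are positive constants $c,\Lambda,v_0,N_0$ with the following property. Let $N\ge N_0$ and $0<v\le v_0$. Let $i\partial_t\Psi=H_N(vt)\Psi$, with $\Psi(0)=\Phi_0$ or $\Psi(0)=\psi_0^{\otimes N}$. Then the one-body density matrix $\gamma(t)$, normalized to unit trace, satisfies*
$$1-\langle\psi_{vt},\gamma(t)\,\psi_{vt}\rangle\le\Lambda\Big(v^2+\frac1N+\frac{e^{-cN}}{v}\Big),\qquad 0\le vt\le2\pi m.\tag{10}$$

After $m$ driving periods, all particles except the fraction (10) occupy the initial soliton displaced by $CL$. The three terms bound the nonadiabatic excitation, the quantum depletion, and the tunneling out of the soliton's basin. The admissible speed does not decrease with $N$, although the drive is of size $N$ and the gap is of order one.

*Conclusion.*—For stable bright solitons, the intrinsic Zak phase is the leading term of the Zak phase of a many-body band. Quantum fluctuations shift the soliton by $x_1/N$ and leave its pumping number unchanged.

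The results are restricted to attractive interactions and to solitons satisfying Eq. (2). They do not cover solitons in finite spectral gaps, and we have not checked Eq. (2) for the numerical branches of Ref. [10]. We make no claim for speeds below $e^{-cN}$, where tunneling between solitons may change the transport.

---

# Supplemental Material

Section S-1 expands the Hamiltonian around a soliton. Sections S-2 and S-3 isolate one soliton and establish its gap. Sections S-4 and S-5 prove Theorem 1, and Sec. S-6 proves Theorem 3.

We add a constant to $V$ so that $V\ge1$. The positive constants $c$ and $\Lambda$ may change from line to line, but are independent of $N,K,\phi,v$. Operator inequalities are meant as quadratic forms on $H^1$, and $\operatorname{Re}O=(O+O^*)/2$.

## S-1 Expansion around the soliton

Write the boson field as $a_x=\psi(x)a_0+b_x$, and put $b(f)=\int f(x)b_x\,dx$ for real $f$. Define
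$$\mathcal N=\sum_iq_i,\qquad \mathbb D=1+\sum_i(qhq)_i\ge1+\mathcal N .$$
Following Ref. [13], we identify the $N$-boson space with the sector $\mathcal N\le N$ of the Fock space over $\psi^\perp$. Then $a_0^*a_0=N-\mathcal N$, the operator $b_x^*a_0$ becomes $b_x^*\sqrt{N-\mathcal N}$, and $\psi^{\otimes N}$ becomes the vacuum.

In one dimension, $\delta(x_1-x_2)\le\Lambda h_1$ and $\|\zeta h^{-1/2}\|_{\rm HS}\le\Lambda\|\zeta\|_2$ for any function $\zeta$. With the Cauchy–Schwarz inequality, these give
$$\begin{aligned}
\textstyle\int b^*b^*bb&\le\Lambda\,\mathcal N\mathbb D,\\
\textstyle|\langle\Xi,\int\zeta\, b^*b^*b\;\Xi'\rangle|&\le\Lambda\|\zeta\|_\infty\|(\mathcal N\mathbb D)^{1/2}\Xi\|\,\|\mathcal N^{1/2}\Xi'\|,\\
\textstyle|\langle\Xi,\int\zeta\, b^*b^*\,\Xi'\rangle|&\le\Lambda\|\zeta\|_2\|\mathbb D^{1/2}\Xi\|\,\|\mathbb D^{1/2}\Xi'\|.
\end{aligned}\tag{S1}$$
We denote by $\mathcal R$ any form satisfying
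$$|\langle\Xi,\mathcal R\,\Xi\rangle|\le\Lambda N^{-1/2}\|\mathbb D^{1/2}\Xi\|\,\|(\mathcal N+1)^{1/2}\mathbb D^{1/2}\Xi\|.\tag{S2}$$
In particular, $\pm\mathcal R\le\Lambda\mathbb D$.

Substituting the field into Eq. (1) and using $qh\psi=-gq\psi^3$, we find
$$\begin{aligned}
H_N-Ne={}&\int b^*(h-\mu)b+2g\frac{N-\mathcal N}{N-1}\int\psi^2b^*b
+\frac{g}{2(N-1)}\Big[\mathcal N(\mathcal N-1)\!\int\!\psi^4+\!\int\! b^*b^*bb\Big]\\
&+\frac{g}{N-1}\operatorname{Re}\Big[\int\psi^2b^*b^*a_0a_0+2\int\psi\, b^*b^*b\,a_0-2b^*(\psi^3)a_0\,\mathcal N\Big].
\end{aligned}$$
By Eq. (S1),
$$H_N=Ne+\mathbb H+\mathcal R.\tag{S3}$$

We also need one commutator. For real $\eta\in H^2$ orthogonal to $\psi$, let $\mathcal A_\eta=b^*(\eta)a_0-a_0^*b(\eta)$. Since $[a_x,\mathcal A_\eta]=\eta(x)a_0-\psi(x)b(\eta)$,
$$\tfrac12[H_N,\mathcal A_\eta]=\operatorname{Re}\big[a_0^*I(\eta)-b^*(\eta)I(\psi)\big],\qquad I(f)=\int f\Big(ha_x+\frac{g}{N-1}a_x^*a_xa_x\Big)dx .$$
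The same substitution shows that, up to terms $\mathcal R$,
$$\begin{aligned}
\operatorname{Re}a_0^*I(\eta)&=\operatorname{Re}\Big[a_0^*b\big((h+3g\psi^2)\eta\big)-g\langle\eta,\psi^3\rangle\mathcal N+g\textstyle\int\psi\eta\,(2b^*b+bb)\Big],\\
\operatorname{Re}b^*(\eta)I(\psi)&=\operatorname{Re}\Big[\mu\, b^*(\eta)a_0+g\,b^*(\eta)\big(b(\psi^3)+b^*(\psi^3)\big)\Big].
\end{aligned}$$
The one quartic term not covered directly by Eq. (S1) is $N^{-1}b^*(\eta)\int\psi\, b^*bb$. Cauchy–Schwarz bounds it by $\Lambda\mathcal N\mathbb D/N$. Hence
$$\tfrac12[H_N,\mathcal A_\eta]=\operatorname{Re}a_0^*b(L_+\eta)+g\,\mathbb Q_\eta+\mathcal R,\tag{S4}$$
where
$$\mathbb Q_\eta=\operatorname{Re}\Big[\textstyle\int\psi\eta\,(2b^*b+bb)-\langle\eta,\psi^3\rangle\mathcal N-b^*(\eta)\big(b(\psi^3)+b^*(\psi^3)\big)\Big].$$
We have $\pm\mathbb Q_\eta\le\Lambda\mathbb D$, and $\langle\mathbb Q_\eta\rangle_\Omega$ is the expression in braces in Eq. (6).

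On $\psi^\perp$, the operator $\mathbb H$ has diagonal block $A=q(h-\mu+2g\psi^2)q$ and pairing block $B=gq\psi^2q$. Equation (2) and $L_\pm\ge h-\Lambda$ imply $A\pm B=qL_\pm q\ge c\,qhq$. Thus $\|A^{-1/2}BA^{-1/2}\|<1$, and both $A^{-1/2}BA^{-1/2}$ and $BA^{-1/2}$ are Hilbert–Schmidt.

Under these conditions, Theorems 1 and 2 of Ref. [18] state that a bounded, unitarily implementable Bogoliubov transformation maps $\mathbb H$ to $E_B+d\Gamma(\xi)$. They also give a unique quasi-free ground state $\Omega$ and the bound $E_B\ge-\frac12\|BA^{-1/2}\|_{\rm HS}^2$. Boundedness of the transformation and $A\pm B\ge c$ give $\omega=\inf\operatorname{spec}\xi\ge c$. Applying the energy bound with $A$ reduced by a small multiple of $qhq$, we obtain
$$\mathbb H\ge c\,\mathbb D-\Lambda,\qquad \mathbb H\ge E_B+\omega(1-|\Omega\rangle\langle\Omega|).\tag{S5}$$
The vacuum shows that $E_B\le0$, so $\langle\mathbb D\rangle_\Omega\le\Lambda$. The squared overlap of $\Omega$ with the vacuum is $\det(1+n)^{-1/2}\ge e^{-\operatorname{Tr}n/2}\ge c$.

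## S-2 Isolating one soliton

Let $\nu=N^{-1}\sum_i\delta_{x_i}$ be the empirical density. Set $d(\rho)=\|\rho-\psi^2\|_{H^{-3}}$, and write $d=d(\nu)$ for the resulting function of $x_1,\dots,x_N$. The map $x\mapsto\delta_x\in H^{-3}$ is bounded together with two derivatives. Hence $|\nabla d|^2\le\Lambda/N$, and changing one coordinate changes $d$ by at most $\Lambda/N$.

For a one-body density matrix $\gamma$ with density $\rho_\gamma$, put $\mathcal E(\gamma)=\operatorname{Tr}h\gamma+\frac g2\|\rho_\gamma\|_2^2$. The kinetic energy of $\gamma$ is at least that of $\sqrt{\rho_\gamma}$ [20]. Together with the Sobolev inequality, this gives
$$\mathcal E(\gamma)\ge\mathcal E(\sqrt{\rho_\gamma}),\qquad\mathcal E(\gamma)\ge\tfrac12\operatorname{Tr}h\gamma-\Lambda.\tag{S6}$$
Similarly, $H_N\ge\frac12\sum_ih_i-\Lambda N$.

The next lemma conditions on a measurement of part of the system, as in information-theoretic de Finetti theorems [19]. We write $\mathbb E$ for the average over $|\Psi|^2$.

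**Lemma 1.** *For each normalized bosonic $\Psi\in H^1$ there is a random one-body density matrix $\gamma$, whose mean is the one-body density matrix of $\Psi$, such that*
$$\mathbb E\|\nu-\rho_\gamma\|_{H^{-3}}\le\Lambda N^{-1/2},\qquad \frac{\langle H_N\rangle_\Psi}{N}\ge\mathbb E\big[\mathcal E(\gamma)-\Lambda N^{-1/3}\operatorname{Tr}h\gamma\big].$$

*Proof.* Let $Y$ denote the first $\lfloor N/2\rfloor$ coordinates, and let $\gamma$ be the one-body density matrix of the normalized state $\Psi(Y,\cdot)$.

Let $\sigma(x)$ take values in a Hilbert space, with $\|\sigma\|\le s$. Denote by $\bar\sigma_1$ and $\bar\sigma_2$ its averages over the two groups of particles. Exchangeability gives $\mathbb E\|\bar\sigma_1-\bar\sigma_2\|^2\le\Lambda s^2/N$. The conditional mean of $\bar\sigma_2$ is $\int\sigma\rho_\gamma$, and it is the best approximation to $\bar\sigma_2$ among functions of $Y$. Therefore
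$$\mathbb E\big\|\bar\sigma_2-\textstyle\int\sigma\rho_\gamma\big\|^2\le\Lambda s^2/N .$$
The choice $\sigma(x)=\delta_x$ proves the first claim.

Next choose $\sigma(x)=\ell^{-1}1_{[x,x+\ell]}\in L^2$. Then $\langle\sigma(x),\sigma(y)\rangle=\delta_\ell(x-y)$ is a triangle of unit area, and
$$\mathbb E\,\delta_\ell(x_1-x_2)\le\mathbb E\|\bar\sigma_2\|^2\le\mathbb E\|\rho_\gamma\|_2^2+\frac{\Lambda}{\ell N}.$$
The Hölder continuity of $H^1$ functions gives $\pm(\delta-\delta_\ell)(x_1-x_2)\le\Lambda\ell^{1/2}h_1$. Taking $\ell=N^{-2/3}$ proves the second claim. ∎

**Lemma 2.** *There is $r_0>0$ such that $\mathcal E(\gamma)\ge e+c\operatorname{Tr}(qhq\,\gamma)$ whenever $d(\rho_\gamma)\le r_0$.*

*Proof.* For large $\operatorname{Tr}h\gamma$, this follows from Eq. (S6). Otherwise $u=\sqrt{\rho_\gamma}$ is bounded in $H^1$. By interpolation, $\|u^2-\psi^2\|_\infty\to0$ as $r_0\to0$. Then $\|u-\psi\|_\infty\to0$, and
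$$\|u-\psi\|_2^2=-2\langle u-\psi,\psi\rangle\to0 .$$
With $u_\perp=qu$, it follows that $u^2-\psi^2=2\psi u_\perp+o(\|u_\perp\|_2)$ in $L^2$. Since $\operatorname{Tr}L_-\gamma\ge\langle u_\perp,L_-u_\perp\rangle$, we have for $0<s<1$
$$\begin{aligned}
\mathcal E(\gamma)-e&=\operatorname{Tr}L_-\gamma+\tfrac g2\|u^2-\psi^2\|_2^2\\
&\ge s\operatorname{Tr}L_-\gamma+\langle u_\perp,(L_+-sL_-)u_\perp\rangle-o(1)\|u_\perp\|_2^2 .
\end{aligned}$$
For small $s$ and $r_0$, the last two terms have a nonnegative sum. Finally, $L_-\ge c\,qhq$. ∎

Fix $r\le r_0/2$ so small that the densities of distinct solitons in the cycle at the same $\phi$ modulo $2\pi$, including all lattice translates, are more than $2r$ apart in $H^{-3}$. Define
$$\widetilde H=H_N+W,\qquad W=Nw(d^2),$$
where $w\ge0$ is smooth, vanishes for $d\le r$, and equals a large constant for $d\ge2r$. The wall $W$ is only a device: the theorems concern $H_N$.

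Lemma 2 and Eq. (S6) give $\mathcal E(\gamma)+w(d(\rho_\gamma)^2)\ge e+c\operatorname{Tr}(qhq\,\gamma)$ for every $\gamma$. Using Lemma 1 and $h\le\Lambda+2qhq$, we conclude that
$$\widetilde H-Ne\ge c\,\mathbb D-\Lambda N^{2/3}.\tag{S7}$$

States with few excitations avoid the wall. For a small fixed $\tau>0$,
$$\|1_{d>r/4}\,1_{\mathcal N\le\tau N}\|\le e^{-cN},\qquad\text{and hence}\qquad N1_{d>r/4}\le\Lambda\mathbb D.\tag{S8}$$
To prove this, split a state into orthogonal components according to which particles are excited. In each component, at least $(1-\tau)N$ coordinates are independent with law $\psi^2$, and the others affect $d$ by at most $\Lambda\tau$. For $N$ independent coordinates, the mean of $d$ is $O(N^{-1/2})$. The bounded-difference inequality [21] therefore bounds the probability of $d>r/4$ by $e^{-c_1N}$, with $c_1$ independent of small $\tau$. There are at most $e^{c_1N/2}$ components if $\tau$ is small enough. Summing their norms gives Eq. (S8).

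## S-3 The gap of an isolated soliton

**Lemma 3.** *For large $N$, the operator $\widetilde H$ has a simple real ground state $\widetilde\Phi$, with energy $E_N=Ne+E_B+O(N^{-1/8})$ and gap $\Delta\ge\omega-\Lambda N^{-1/8}$. Moreover,*
$$\widetilde H-Ne\ge c\,\mathbb D-\Lambda,\qquad\|\mathbb D^{1/2}(\widetilde\Phi-\Omega)\|\le\Lambda N^{-1/16}.\tag{S9}$$

*Proof.* We localize in $\mathcal N$, as in Ref. [13]. Put $M=N^{3/4}$ and $\epsilon=N^{-1/8}$. Choose smooth functions $f_0,f_1$ of $\mathcal N/M$ with $f_0^2+f_1^2=1$, such that $f_0=1$ for $\mathcal N\le M/2$ and $f_0=0$ for $\mathcal N\ge M$. Then
$$\widetilde H=\sum_{s=0,1}\Big(f_s\widetilde Hf_s+\tfrac12[f_s,[f_s,\widetilde H]]\Big).$$

The terms of $H_N$ that change $\mathcal N$ do so by at most two, and they are bounded by $\Lambda\mathbb D$. Their double commutators are therefore bounded by $\Lambda M^{-2}\mathbb D$.

For the wall, changing one coordinate changes $W$ by $O(1)$, and mixed second differences in two coordinates are $O(1/N)$. Since $q_i$ commutes with functions independent of $x_i$, the norm of $[q_i,[q_j,W]]$ is $O(1)$ for $i=j$ and $O(1/N)$ otherwise. Thus $\|[\mathcal N,[\mathcal N,W]]\|\le\Lambda N$. The Fourier representation of $f_s$ then gives $\|[f_s,[f_s,W]]\|\le\Lambda N/M^2$.

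On the range of $f_0$, use Eq. (S3), $W\ge0$, and $\mathbb D\le\Lambda(\mathbb H-E_B+1)$. On the range of $f_1$, use Eq. (S7) and $\mathbb D\ge M/2\gg N^{2/3}$. The result is
$$\widetilde H-Ne-E_B\ge(1-\Lambda\epsilon)\,f_0(\mathbb H-E_B)f_0+c\,f_1\mathbb Df_1-\Lambda\epsilon.\tag{S10}$$
By Eq. (S5), this proves the first bound in Eq. (S9). It also shows that $\widetilde H\ge Ne+E_B+\omega-\Lambda\epsilon$ on the orthogonal complement of $f_0\Omega$.

For the upper bound, use $f_0\Omega$ as a trial state. Its squared norm is $1-O(1/M)$. The localization formula for $\mathbb H$ gives $\langle f_0\Omega,(\mathbb H-E_B)f_0\Omega\rangle\le\Lambda M^{-2}$. The remainder $\mathcal R$ contributes $O(\epsilon)$, and the wall contributes an exponentially small amount by Eq. (S8). The min-max principle now gives the eigenvalue and the gap.

Evaluating Eq. (S10) in $\widetilde\Phi$ yields
$$\langle f_0\widetilde\Phi,(\mathbb H-E_B)f_0\widetilde\Phi\rangle+\|\mathbb D^{1/2}f_1\widetilde\Phi\|^2\le\Lambda\epsilon.\tag{S11}$$
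On $\Omega^\perp$, Eq. (S5) implies $\mathbb D\le\Lambda(\mathbb H-E_B)$. This proves the second bound in Eq. (S9), after a choice of sign. ∎

In particular, we can fix the sign so that $\langle\psi^{\otimes N},\widetilde\Phi\rangle\ge c$.

The gap controls positions through the $f$-sum rule, as in Ref. [22]. For bounded Lipschitz $\zeta$ and $S=\sum_i\zeta(x_i)$, with expectations taken in $\widetilde\Phi$,
$$\Delta\operatorname{Var}S\le\langle S\widetilde\Phi,(\widetilde H-E_N)S\widetilde\Phi\rangle=\tfrac12\Big\langle\sum_i\zeta'(x_i)^2\Big\rangle .$$
Pairing $(S-\langle S\rangle)\widetilde\Phi$ with $\psi^{\otimes N}$ also gives $c|\langle S\rangle|\le(\operatorname{Var}S)^{1/2}+\|S\psi^{\otimes N}\|$. Hence
$$\|S\widetilde\Phi\|\le\Lambda\Big\langle\sum_i\zeta'(x_i)^2\Big\rangle^{1/2}+\Lambda\|S\psi^{\otimes N}\|.\tag{S12}$$
Truncation and Fatou's lemma extend this to every Lipschitz $\zeta$. In particular, $\|(X-x_c)\widetilde\Phi\|\le\Lambda N^{-1/2}$.

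## S-4 Construction of the bands

We first prove a localization estimate that also serves the dynamics. Write $\dot\psi=\partial_\phi\psi$, which is orthogonal to $\psi$. The operator $i\mathcal A_{\dot\psi}$ is Kato's generator of parallel transport [23]. Define
$$\mathbb G=\frac{\widetilde H-Ne-iv\mathcal A_{\dot\psi}}{N}+\Lambda_0\Big(v^2+\frac1N\Big).$$
For normalized states, $|\langle\mathcal A_\eta\rangle|\le2\|\eta\|\sqrt{N\langle\mathcal N\rangle}$. By Eqs. (S8) and (S9), we can therefore fix $\Lambda_0$ and $\lambda>0$ such that
$$\mathbb G\ge c\,\mathbb D/N+v^2,\qquad\mathbb G\ge\lambda1_{d>r/4}.\tag{S13}$$

Choose a real $F\in C_c^\infty(-1,\lambda/2)$ such that $1-F(s)$ is comparable to $\min(s,1)$ for $s\ge0$. We use the Helffer–Sjöstrand formula
$$F(\mathbb G)=\frac1\pi\int\bar\partial\widetilde F(z)\,(\mathbb G-z)^{-1}d^2z.\tag{S14}$$
Here $\widetilde F$ has compact support in $\operatorname{Re}z\le\lambda/2$, and $|\bar\partial\widetilde F|\le\Lambda|\operatorname{Im}z|^2$.

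**Lemma 4.** *Let $\theta=\kappa N\min\{(d-r/4)_+,r/4\}$. If $\kappa>0$ and $v\ge0$ are small enough, then $\|e^\theta F(\mathbb G)\|\le\Lambda$.*

*Proof.* We adapt the argument of Ref. [24]. With $U=\lambda1_{d\le r/4}$, we have $\mathbb G+U\ge\lambda$, so $F(\mathbb G+U)=0$. Subtracting the corresponding formulas (S14) gives
$$F(\mathbb G)=\frac1\pi\int\bar\partial\widetilde F(z)\,(\mathbb G+U-z)^{-1}U(\mathbb G-z)^{-1}d^2z .$$
Conjugation by $e^\theta$ changes the real part of $\widetilde H$ by $-\frac12|\nabla\theta|^2\ge-\Lambda\kappa^2N$. Also $\|e^\theta\mathcal A_{\dot\psi}e^{-\theta}\|\le\Lambda N$, because changing one coordinate changes $\theta$ by $O(1)$. Thus
$$\operatorname{Re}e^\theta(\mathbb G+U)e^{-\theta}\ge\lambda-\Lambda\kappa^2-\Lambda v\ge\tfrac34\lambda .$$
It follows that $\|e^\theta(\mathbb G+U-z)^{-1}e^{-\theta}\|\le4/\lambda$ on the support of $\widetilde F$. Since $e^\theta U=U$, the lemma follows. ∎

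**Proof of Eq. (7).** At $v=0$, the state $\widetilde\Phi$ is an eigenvector of $\mathbb G$ with eigenvalue $O(1/N)$. Lemma 4 gives $\|e^\theta\widetilde\Phi\|\le\Lambda$. The identity
$$\langle e^\theta\widetilde\Phi,(\widetilde H-E_N)e^\theta\widetilde\Phi\rangle=\tfrac12\big\||\nabla\theta|e^\theta\widetilde\Phi\big\|^2$$
then gives $\|\nabla(e^\theta\widetilde\Phi)\|^2\le\Lambda N$. Both $\widetilde\Phi$ and its gradient are therefore $O(e^{-cN})$ in $L^2(d\ge r/2)$.

Let $\chi=\cos\vartheta(d^2)$, where $\vartheta$ increases smoothly from $0$ for $d\le r/2$ to $\pi/2$ for $d\ge r$. Define
$$\Phi=\chi\widetilde\Phi/\|\chi\widetilde\Phi\| .$$
Since $W\chi=0$,
$$(H_N-E_N)\chi\widetilde\Phi=-\nabla\chi\cdot\nabla\widetilde\Phi-\tfrac12(\nabla^2\chi)\widetilde\Phi=O(e^{-cN}).$$
By the choice of $r$, states belonging to distinct solitons have disjoint supports. The transform (3) thus preserves the norms of $\Phi$ and $(H_N-E_N)\Phi$ at each $K$, which proves Eq. (7). The construction is continuous in $\phi$ and commutes with lattice translations, as used in Theorem 2.

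**Proof of Theorem 1(b).** Let $d_j$ and $\chi_j$ be the translates of $d$ and $\chi$, and put $D=\inf_jd_j$.

Minimizing sequences of $\mathcal E$ are precompact modulo lattice translations, by concentration compactness [25]. Indeed, a wide packet of the lowest Bloch wave shows that $e<\inf\operatorname{spec}h$, which excludes vanishing. Rescaling the amplitude excludes splitting. Uniqueness of the minimizer and Eq. (S6) now imply
$$\mathcal E(\gamma)\ge e+c\min\{1,(4D(\rho_\gamma)/r-1)_+\}.$$
The right side is Lipschitz in $\rho_\gamma\in H^{-3}$. By Lemma 1 and Eq. (S6), $H_N\ge N(e+c)$ on states supported in $D\ge r/2$, for large $N$.

Use the partition of unity formed by the $\chi_j$ and $(1-\sum_j\chi_j^2)^{1/2}$. Its localization error is $O(1/N)$. On the support of $\chi_j$, the Hamiltonian agrees with the corresponding translate of $\widetilde H$. Lemma 3 therefore gives
$$H_N\ge E_N+\Delta-\frac\Lambda N-\Delta\sum_j|\mathsf T^j\Phi\rangle\langle\mathsf T^j\Phi| .$$
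Both sides commute with $\mathsf T$, and the last sum has fibers $|\mathcal U_K\rangle\langle\mathcal U_K|$. Hence $H_N(K)\ge E_N+\Delta-\Lambda/N$ on $\mathcal U_K^\perp$. This holds for almost every $K$, and then for every $K$ by continuity. Together with Eq. (7), it proves the spectral claims.

Let $P_K$ be the ground-state projection, and put $u_K=P_K\mathcal U_K/\|P_K\mathcal U_K\|$. Then $\|u_K-\mathcal U_K\|\le\Lambda e^{-cN}$, and the two functions obey the same zone-boundary condition.

Their derivatives are bounded uniformly in $N$. First, $\|\partial_K\mathcal U_K\|=\|X\Phi\|\le\Lambda$. Second, $\partial_KH_N(K)=N^{-1}\sum_i(-i\partial_i+K/N)$, and the kinetic energy of $u_K$ is $O(N)$. The gap thus gives $\|\partial_KP_K\|\le\Lambda$.

An integration by parts bounds the difference of the two Zak phases by
$$\int_{\rm BZ}\|u_K-\mathcal U_K\|\,\big(\|\partial_Ku_K\|+\|\partial_K\mathcal U_K\|\big)\,dK=O(e^{-cN}).\qquad∎$$

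## S-5 The quantum correction to the Zak phase

Choose the origin so that $x_c=0$. Replacing $\Phi$ by $\widetilde\Phi$ changes $\langle X\rangle$ by $O(e^{-cN})$, by Eq. (S12) and Lemma 4. With expectations taken in $\widetilde\Phi$,
$$N\langle X\rangle=2\operatorname{Re}\langle a_0^*b(x\psi)\rangle+\int x\,n_N(x)\,dx,\qquad n_N(x)=\langle b_x^*b_x\rangle.\tag{S15}$$

**Condensate shift.** Since $\widetilde\Phi$ is an eigenstate, $\langle[\widetilde H,\mathcal A_\eta]\rangle=0$. The wall contributes at most $2\|\mathcal A_\eta\|\|W\widetilde\Phi\|=O(e^{-cN})$. Take $qL_+\eta=x\psi$ in Eq. (S4). Equations (S2) and (S11) give $\langle\mathcal R\rangle\to0$, and Eq. (S9) gives $\langle\mathbb Q_\eta\rangle\to\langle\mathbb Q_\eta\rangle_\Omega$. Therefore
$$2\operatorname{Re}\langle a_0^*b(x\psi)\rangle\longrightarrow-2g\langle\mathbb Q_\eta\rangle_\Omega.\tag{S16}$$

**Depletion dipole.** Write $n(x)=n(x,x)$ and $t(R)=\int_{|x|>R}n$. For large $R$, take $N=\lceil R^{64}\rceil$. Equation (S9) gives $\|n_N-n\|_1\le\Lambda R^{-4}$.

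Apply Eq. (S12) to $\zeta=(|x|-R)_+$. Every term containing $\psi$ in the region $|x|>R$ is smaller than any power of $1/N$. Consequently,
$$\int(|x|-R)_+\,n_N\,dx\le\Lambda\big(t(R)+R^{-4}\big)^{1/2}.\tag{S17}$$
The left side is at least $R\,t(2R)-\Lambda R^{-3}$. Hence
$$t(2R)\le\Lambda R^{-1}t(R)^{1/2}+\Lambda R^{-3}.$$
Starting from $t\le\Lambda$, we obtain first $t(R)=O(R^{-1})$ and then $t(R)=O(R^{-3/2})$. In particular, the first integral in Eq. (6) converges. Moreover,
$$\Big|\int x\,(n_N-n)\,dx\Big|\le R\|n_N-n\|_1+\int(|x|-R)_+(n_N+n)\,dx\longrightarrow0 .$$
Together with Eqs. (4), (S15), and (S16), this proves Eq. (8) and completes the proof of Theorem 1. ∎

## S-6 Adiabatic evolution uniformly in particle number

Set $\phi=vt$, and let dots denote derivatives with respect to $\phi$. The Heisenberg derivative $\mathbb B=\partial_t\mathbb G+i[\widetilde H,\mathbb G]$ satisfies
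$$N\mathbb B=v\big(\dot H_N-N\dot e+[H_N,\mathcal A_{\dot\psi}]\big)+v\big(\dot W+[W,\mathcal A_{\dot\psi}]\big)-iv^2\mathcal A_{q\ddot\psi}.\tag{S18}$$
We estimate the three terms in turn.

First, $\dot e=\langle\psi,\dot V\psi\rangle$, so
$$\dot H_N-N\dot e=2\operatorname{Re}a_0^*b(\dot V\psi)+O(\mathcal N).$$
Differentiating the soliton equation gives $L_+\dot\psi+\dot V\psi=\dot\mu\psi$. Since $b(\psi)=0$, the linear term above cancels the linear term of Eq. (S4). The first bracket in Eq. (S18) is thus bounded by $\Lambda\mathbb D$.

Second, $\dot W$ and $[W,\mathcal A_{\dot\psi}]$ have norm $O(N)$. Both act only within $d>r/4$, because each term of $\mathcal A_{\dot\psi}$ changes a single coordinate. By Eq. (S8), they are also bounded by $\Lambda\mathbb D$.

Third, $\pm iv^2\mathcal A_{q\ddot\psi}\le v(\mathcal N+\Lambda v^2N)$.

Combining these bounds with Eq. (S13), we obtain
$$\pm\mathbb B\le\Lambda v\,\mathbb G.\tag{S19}$$

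Now let $\Psi(t)$ evolve under the physical Hamiltonian $H_N=\widetilde H-W$, and define
$$y(t)=\langle\Psi,(1-F(\mathbb G))\Psi\rangle .$$
All time-dependent terms are bounded and smooth, so the operator domain is fixed. Differentiating Eq. (S14) gives
$$\frac{dy}{dt}=\frac1\pi\int\bar\partial\widetilde F(z)\,\big\langle(\mathbb G-\bar z)^{-1}\Psi,\;\mathbb B\,(\mathbb G-z)^{-1}\Psi\big\rangle\,d^2z+i\langle[W,F(\mathbb G)]\rangle .$$
The last term is $O(e^{-cN})$ by Lemma 4. By Eq. (S19), the matrix element in the integral is at most
$$\Lambda v\,\|\mathbb G^{1/2}(\mathbb G-z)^{-1}\Psi\|^2\le\frac{\Lambda v}{|\operatorname{Im}z|^2}\langle\min(\mathbb G,1)\rangle\le\frac{\Lambda v\,y}{|\operatorname{Im}z|^2}.$$
Hence $|dy/dt|\le\Lambda vy+\Lambda e^{-cN}$.

Both allowed initial states are real, so $\langle\mathcal A_{\dot\psi}\rangle=0$ at $t=0$. Both also satisfy $\langle\widetilde H\rangle\le Ne+\Lambda$; for the product state this uses Eq. (S8). Thus $y(0)\le\Lambda\langle\mathbb G\rangle\le\Lambda(v^2+1/N)$. For $vt\le2\pi m$, Grönwall's inequality gives
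$$y(t)\le\Lambda\big(v^2+N^{-1}+e^{-cN}/v\big).$$

Finally, split $\Psi$ into its spectral parts with $\mathbb G\le1$ and $\mathbb G>1$. Use $\mathcal N/N\le\Lambda\mathbb G$ on the first part and $\mathcal N/N\le1$ on the second. The triangle inequality yields
$$\langle\mathcal N\rangle/N\le\Lambda\langle\min(\mathbb G,1)\rangle\le\Lambda y(t).$$
Since $\langle\mathcal N\rangle/N=1-\langle\psi_{vt},\gamma(t)\psi_{vt}\rangle$, this proves Theorem 3. ∎
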